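\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Z}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Non-Uniqueness for the Martingale Problem\\ of the Wasserstein Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that the Wasserstein diffusion on $[0,1]$ is not determined by its martingale problem. For $\beta<1/200$, every initial law that admits a solution admits infinitely many. This includes the entropic measure, from which some solutions concentrate near $\frac12(\delta_0+\delta_1)$. For arbitrary $\beta$ we prove local non-uniqueness from atomic initial data. The solutions are obtained by a probabilistic convex integration, using nested systems of Bessel particles that exchange mass.
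\end{abstract}

\section{Introduction}

For each $\beta>0$, von Renesse and Sturm \cite{vRS} constructed the entropic measure $\Pp^\beta$ on $\mathcal P=\mathcal P([0,1])$ and a $\Pp^\beta$-symmetric diffusion whose intrinsic metric is the quadratic Wasserstein distance. Started from $\Pp^\beta$, it solves the following martingale problem. Call $f$ a \emph{Neumann function} if $f'(0)=f'(1)=0$. For a Neumann function $f\in C^3$ put
\begin{multline}\label{B}
Bf(\mu)=\beta\la f'',\mu\ra-\frac{f''(0)+f''(1)}2\\
+\sum_{I\in{\rm gaps}(\mu)}\Big[\frac{f''(I_-)+f''(I_+)}2-\frac{f'(I_+)-f'(I_-)}{|I|}\Big].
\end{multline}
The gaps are the components of $(0,1)\setminus{\rm spt}\,\mu$, and the sum converges absolutely. A continuous adapted $\mathcal P$-valued process solves (MP) if, for all such $f$,
\begin{equation}\tag{MP}
M_t=\la f,\mu_t\ra-\int_0^tBf(\mu_r)\,dr\ \text{ is a martingale},\quad [M]_t=2\int_0^t\la f'^2,\mu_r\ra\,dr .
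\end{equation}

This is the weak form of the SPDE for the Wasserstein diffusion, so one wants to know whether it characterizes the process. Andres and von Renesse \cite{AvR} proved that a system of interacting Bessel processes converges to the Wasserstein diffusion if Markov uniqueness holds. They related this hypothesis to the well-posedness of (MP) through \cite{AR}, a link which concerns symmetric Markov solutions. The finite system is studied further in \cite{AvR2}, and Sturm \cite{St} gave an approximation that avoids the uniqueness question.

Results for neighbouring equations point to rigidity. The Dean--Kawasaki equation without a singular drift has either no solution or only finite particle solutions \cite{KLR}. Dello Schiavo \cite{DS} obtains uniqueness for a different singular drift. For the modified massive Arratia flow, uniqueness is posed as a problem in \cite{KvR}. We know of no earlier result, positive or negative, on uniqueness for (MP) without symmetry.

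In this paper we show that uniqueness fails. The reason is that (\ref{B}) reacts at order one to an arbitrarily light particle placed in a gap. An atom can use the term $\beta\la f'',\mu\ra$ to drive such particles into its neighbouring gaps instead of spreading out. These particles are atoms too, so the mechanism must be repeated on infinitely many scales.

The scheme follows the pattern of convex integration \cite{DLS}: a defect is removed by successive fast perturbations of small amplitude. That method gave non-uniqueness in law for stochastic fluid equations in \cite{HZZ}. Nadirashvili's example \cite{N} shows that discontinuous coefficients can destroy uniqueness already in finite dimensions. Our notion of a step adapts the local consistency condition of \cite{KD}.

\section{Set Up and Main Result}

Let $d$ be the $L^1$-Wasserstein distance on $\mathcal P$. Solutions are weak solutions, and they are called different if their laws differ.

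\begin{theorem}\label{main}
Let $0<\beta<1/200$.
\begin{enumerate}
\item[(i)] {\rm(MP)} has a solution from every finitely supported initial measure.
\item[(ii)] Let $(\mu_t)$ be any solution, and let $\zeta$ be the first time at which it is supported in $\{0,1\}$. Then $\E\zeta<\infty$. Put $m_t=\frac12+(\mu_\zeta(\{0\})-\frac12)e^{-12\beta t}$. For all $\eps,T>0$ there is a solution $(\tilde\mu_t)$ that agrees with $(\mu_t)$ up to time $\zeta$ and satisfies
\[
\Pp\Big(\sup_{t\le T}d\big(\tilde\mu_{\zeta+t},\,m_t\delta_0+(1-m_t)\delta_1\big)\le\eps\Big)\ge1-\eps .
\]
\item[(iii)] Every initial law that admits a solution admits infinitely many. In particular this holds for $\Pp^\beta$.
\end{enumerate}
\end{theorem}

For general $\beta$, let $O_\beta\subset\mathcal P$ be the open set of measures all of whose atoms have mass less than $1/(200\beta)$.

\begin{theorem}\label{local}
Let $\beta>0$ and let $z\in O_\beta$ be finitely supported. Then {\rm(MP)}, started from $z$ and stopped on leaving $O_\beta$, has infinitely many solutions.
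\end{theorem}

\begin{remark}
Take $T$ large in (ii). This gives solutions with initial law $\Pp^\beta$ which at time $T$ are as close as we like to $\frac12(\delta_0+\delta_1)$, with probability as close to one as we like. The Wasserstein diffusion has law $\Pp^\beta$ at that time. So even the one-dimensional marginals are not unique, and neither is the solution of the forward Kolmogorov equation.
\end{remark}

\begin{remark}
The new solutions are not claimed to be Markov or reversible, so there is no conflict with Markov uniqueness. The constant $1/200$ is not optimized. For large $\beta$ we do not decide uniqueness from the initial law $\Pp^\beta$.
\end{remark}

\section{Proof of theorems \ref{main} and \ref{local}}

\subsection{Particle Systems with Mass Exchange}

Let $\psi_\mu(x)=(x-I_-)(I_+-x)/(2|I|)$ on each gap $I$, and $\psi_\mu=0$ elsewhere. For smooth $f$ the sum in (\ref{B}) equals $\int f''''\psi_\mu\,dx$. For each $x$, the value $\psi_\mu(x)$ is upper semicontinuous in $\mu$, because it increases with the gap containing $x$. Hence
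\[
G(\mu)=\sum_I|I|^2=12\int\psi_\mu\,dx
\]
is upper semicontinuous too. The number $N(\mu)$ of support points in $(0,1)$ is lower semicontinuous.

Let $\Z_k$ be the set of $z\in O_\beta$ with $N(z)=k$. We use as coordinates
\[
z=\sum_{i=0}^{k+1}m_i\delta_{x_i},\qquad 0=x_0<\dots<x_{k+1}=1,\qquad h_i=x_{i+1}-x_i .
\]
The \emph{free} particles $1\le i\le k$ have positive mass. The two \emph{walls} may have mass zero.

A \emph{control} is a vector $s\in[0,1]^{k+2}$ with $s_0=1$ and $s_{k+1}=0$. The \emph{emissions} into the $i$-th gap, from its left and right ends, are
\[
a_i=\beta m_is_i,\qquad b_i=\beta m_{i+1}(1-s_{i+1}).
\]
They satisfy $a_i+b_i<1/100$, and all emissions together sum to $\beta$. Let $\cL=\cL^s$ be the generator of
\begin{equation}\label{sde}
\begin{aligned}
dm_i&=(j_{i-1}-j_i)\,dt,\qquad j_i=6(a_i-b_i)/h_i^2,\quad j_{-1}=j_{k+1}=0,\\
m_i\,dx_i&=\Big[\frac{1-4a_i+2b_i}{h_i}-\frac{1+2a_{i-1}-4b_{i-1}}{h_{i-1}}\Big]dt+\sqrt{2m_i}\,dw^i ,\quad 1\le i\le k,
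\end{aligned}
\end{equation}
with independent Brownian motions $w^i$. If all emissions are equal, no mass is exchanged, and one recovers the system of \cite{AvR} before its first collision.

On the $i$-th gap put $u=(x-x_i)/h_i$ and $e_{z,s}(x)=h_i[a_iu(1-u)^2+b_iu^2(1-u)]$. It\^o's formula and four integrations by parts on each gap give, for smooth Neumann $f$,
\begin{equation}\label{drift}
\cL\la f,\cdot\ra(z)=Bf(z)-\int f''''e_{z,s}\,dx .
\end{equation}
The quadratic variation of $\la f,\cdot\ra$ is the one in (MP). Thus (\ref{sde}) solves (MP) up to an error controlled by the \emph{defect}
\[
D(z,s)=12\int e_{z,s}\,dx=\sum_i(a_i+b_i)h_i^2 .
\]
Let $D^*$ be the same sum with the two wall emissions counted twice. For $f_*(x)=x^2(1-x)^2$ we have
\begin{equation}\label{quartic}
Bf_*=\beta\la f_*'',\cdot\ra+2G-2,\qquad \cL\la f_*,\cdot\ra=Bf_*-2D .
\end{equation}

We also allow jumps, called \emph{nucleations}, that split one atom in two. A jump has \emph{cost} $J$ if it changes $\la f,\cdot\ra$ by at most $J\|f''\|_\infty$ for all Neumann $f$. Splitting a mass $\eta$ off a free particle, at mutual distance $y$ and with fixed centre of mass, costs $\eta y^2$. Moving mass from a wall to distance $y$ costs $y^2$.

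An \emph{approximate solution} is a finitely supported process with an adapted control such that each $\la f,\mu_t\ra$ has the drift (\ref{drift}), a continuous martingale part as in (MP), and otherwise only such jumps.

\subsection{Steps and Chains}

Write $b(z,s)$ for the drift vector of (\ref{sde}) and $2A(z)$ for its covariance matrix. Tolerances $\eps$ are always so small that the closed $\eps$-ball around $z$ in $\Z_k$ is compact and its closed $\eps$-ball in $(\mathcal P,d)$ lies in $O_\beta$.

\begin{definition}\label{step}
An $\eps$-step from $(z,s)$, $z\in\Z_k$, consists of a process started from $z$, a stopping time $\sigma$, and an event called failure that is known at time $\sigma$. We require:
\begin{enumerate}
\item[(S1)] $\sigma\le\eps$, and $d(\mu_t,z)\le\eps$ for $t\le\sigma$.
\item[(S2)] Off failure, $\mu_\sigma\in\Z_k$ and its coordinate increment $\Delta$ satisfies $|\Delta|\le\eps$. With $\Delta=0$ on failure,
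\[
|\E\Delta-b(z,s)\E\sigma|\le\eps\E\sigma,\qquad|\E\,\Delta\otimes\Delta-2A(z)\E\sigma|\le\eps\E\sigma .
\]
\item[(S3)] $\E[1+N(\mu_\sigma);\,\text{failure}]\le\eps\E\sigma$.
\end{enumerate}
The step is approximate if the process is an approximate solution of expected total cost at most $\eps\E\sigma$. It is exact if the process solves {\rm(MP)} up to $\sigma$.
\end{definition}

Running (\ref{sde}) for a short time, stopped on leaving a small ball, gives an approximate step. We call it a \emph{plain} step.

A \emph{chain} is a concatenation of steps in $\Z_k$, stopped at the first failure, whose mean durations are locally bounded below. Let $(Z_t,s_t)$ be the starting data of the step in progress at time $t$. After a failure $Z$ keeps its last value.

Fix finitely many $\varphi\in C^2(\Z_k)$ and $\delta>0$. By (S2) and Taylor's formula, there is a positive continuous tolerance function on $\Z_k$ such that every chain respecting it satisfies
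\begin{equation}\label{dynkin}
\Big|\E[\varphi(Z_\tau)-\varphi(Z_0)]-\E\int_0^\tau\cL^{s_t}\varphi(Z_t)\,dt\Big|\le\delta\,\E\tau .
\end{equation}
Here $\tau$ is the end of a boundedly numbered stopping step. Other stopping times are reached by monotone or dominated convergence, or by Fatou's lemma when $\varphi\ge0$. We call (\ref{dynkin}) Dynkin's formula.

A chain of approximate steps may make infinitely many steps in finite time. It then leaves every compact subset of $\Z_k$. It also converges in $\mathcal P$, since each $\la f,\mu_t\ra$ has bounded drift, bounded quadratic variation rate and summable jumps. We say that the chain \emph{accumulates}.

The construction aims at the following statement.

\begin{proposition}\label{exact}
For every $z\in\Z_k$, every control $s$ and every small $\eps$ there is an exact $\eps$-step from $(z,s)$. Its mean duration is bounded below, locally uniformly in $(z,s)$.
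\end{proposition}

\subsection{Reduction of the Defect}

We first imitate one step in $\Z_k$ by chains in $\Z_{k+1}$ that have a smaller defect.

\begin{proposition}\label{refine}
There is $\gamma=\gamma(\beta)>0$ with the following property. Given $z_0\in\Z_k$, $s_0$ and $\eps>0$, there are a neighbourhood $\mathcal N$ of $(z_0,s_0)$, a number $\tau_0>0$, a control rule and a tolerance function on $\Z_{k+1}$ such that the following holds.

For $(z,s)\in\mathcal N$ and $\vartheta>0$, one can concatenate nucleations and chains in $\Z_{k+1}$ into an approximate $\eps$-step from $(z,s)$, called a cycle. The chains may use any approximate steps that obey the rule and the tolerance. Moreover:
\begin{enumerate}
\item[(a)] $\E\sigma\ge\tau_0$, and the nucleations between the chains have expected total cost at most $\vartheta\E\sigma$.
\item[(b)] $\E\int_0^\sigma D^*(Z_t,s_t)\,dt\le\big(D^*(z,s)-\gamma D^*(z,s)^3+\eps\big)\E\sigma$.
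\item[(c)] For each $\delta>0$ there is a compact $K\subset\Z_{k+1}$ with $\E\int_0^\sigma1_{\{Z_t\notin K\}}dt\le\delta\E\sigma$. It does not depend on $z,s,\vartheta$ or on the steps used.
\end{enumerate}
\end{proposition}

\subsubsection{Preparations}

At $(z_0,s_0)$ choose a largest one of the terms $a_ih_i^2$, $b_ih_i^2$. After a reflection we may assume that it belongs to a particle, the \emph{emitter}, with emission $\kappa>0$ into the gap $I$ on its right. Let $h=|I|$. H\"older's inequality gives $\kappa h^2\ge D^3/(2\beta^2)$. For (b) it therefore suffices to lower $D^*$ on average by a fixed fraction of $\kappa h^2$.

We place one new particle in this gap. For the resulting $z'\in\Z_{k+1}$, let $\bar z'\in\Z_k$ be obtained by moving its mass onto its nearer neighbour. Let $\rho\ll\eps$ be small, and let $\mathcal N$ be the $\rho/2$-neighbourhood of $(z_0,s_0)$. The cycle stops and fails when
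\begin{itemize}
\item one of its steps fails,
\item $|\bar z'-z_0|\ge\rho$, or
\item the elapsed time reaches $\eps/2$.
\end{itemize}
Further failure rules are added below. They will ensure $d(z',\bar z')\ll\rho$, which gives (S1). The old particles keep the control $s$ unless stated otherwise.

Constants $C$ and $O(\cdot)$ may depend on $\beta,z_0,s_0$. The tolerance and the size of the nucleations are chosen last. Hence overshoots, failures of individual steps, nucleation costs and the error in (\ref{dynkin}) will be negligible, and we omit them from the estimates.

Choose smooth Neumann functions $f_1,\dots,f_{2k+2}$ dual to the functionals $f(x_i)$, $0\le i\le k+1$, and $f'(x_i)$, $1\le i\le k$, where the $x_i$ are the positions in $z_0$. By Hermite interpolation we can take each $f_j$ to be a \emph{cubic polynomial near $\bar I$}. The map $F=(\la f_j,\cdot\ra)_j$ gives coordinates on $\Z_k$ near $z_0$.

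By (\ref{drift}), the two new gaps do not contribute to $\cL F(z')$. So the drift and covariance of $F$ stay bounded during the cycle. They are within $O(\rho)$ of their values at $(z,s)$ whenever the emissions into the \emph{other} gaps are. Apply Dynkin's formula to polynomials in $F$ of degree at most two, and change coordinates. This shows that (S2) and (S3) follow from two facts:
\begin{equation}\label{need}
\begin{gathered}
\Pp(\text{failure})\le\rho\,\E\sigma,\\
\text{the emissions into the other gaps change by $O(\rho)$ in mean time average.}
\end{gathered}
\end{equation}
Dynkin's formula for $|F-F(z)|^4$ also gives
\begin{equation}\label{exit}
\Pp(|\bar z'-z_0|\text{ reaches }\rho)\le C_\rho\,\E\int_0^\sigma|F(Z_t)-F(z)|^2dt .
\end{equation}

\subsubsection{The Emitter is a Wall}

Fix small parameters $y_0\ll\rho$, then $\tau$, then $\eta_0$. A nucleation leaves mass $\eta_0$ at the wall and moves the rest to a distance $y_*\ll y_0$. Let $\eta$ be the current wall mass. Let $m$ and $y$ be the mass and position of the new particle. We let it emit exactly $\beta\eta$ to the left. Then $\eta$ has no drift, and
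\[
\cL\varphi(y)=m^{-1}\big[\varphi''+\big((2\beta\eta-1)/y+O(1)\big)\varphi'\big].
\]
If the chain accumulates before time $\tau$, necessarily at $y=0$, we nucleate again. The cycle ends at the first accumulation after time $\tau$. It also fails if $y\ge y_0$, if $|\eta-\eta_0|\ge\eta_0/2$, or at time $2\tau$.

For $q=\beta\eta_0/2$ we have $\cL y^{2-q}\ge C_{\eta_0}^{-1}y^{-q}-C_{\eta_0}$. If $\nu$ is the number of nucleations, it follows that
\[
y_*^{2-q}\,\E\nu+\E\int_0^\sigma y^{-q}dt\le C_{\eta_0}.
\]
This proves (c). It also shows that the cost $y_*^2\E\nu$ tends to zero with $y_*$.

For a large constant $C_1$ and small $y_0$ we have $\cL(y^2-C_1y^3)\le C\eta_0$ and $\cL y^{3/2}\le-1/C$. The first inequality gives $\E y^2\le C\eta_0\tau$ at stopping times. So $y$ reaches $y_0$ with probability at most $C\eta_0\tau/y_0^2$. By the second, the expected duration after time $\tau$ is at most $C(\eta_0\tau)^{3/4}$. Failure through $\eta$ is negligible, since $\cL(\eta-\eta_0)^2=0$. The right side of (\ref{exit}) is at most $C_\rho\tau^2$.

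Choosing $\tau$ and then $\eta_0$ small gives $\E\sigma\ge\tau/2$ and (\ref{need}). The emission into the long gap now comes from a free particle and is counted once instead of twice. So $D^*$ drops by $\kappa h^2-O(\rho)$, which proves (b).

\subsubsection{The Emitter is Free}

The new particle has mass $\eta$, control $1/2$, and distances $y,y'$ from its left and right neighbours. These have masses $m_-,m_+$. Put $\lambda_\pm=1/m_\pm$ for a free neighbour and $\lambda_+=0$ for a wall. Let $\alpha$ be the current emission of the emitter to the right. The emitter is \emph{on} when it uses the control prescribed by $s$. It is \emph{off} when it emits only to the left, so that $\alpha=0$.

We choose $y_0$ small and then a mass scale $c\to0$. The symbol $o(\cdot)$ refers to this limit. Put
\[
W_\theta=\eta^\theta(yy')^{3/2},\qquad V=(yy')^{3/2}\prod_{\pm\text{ free}}\lambda_\pm,\qquad
\Lambda=\frac{\eta^{-1}+\lambda_-}{y^2}+\frac{\eta^{-1}+\lambda_+}{y'^2}.
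\]
The cycle also fails if $W_2\ge c^{1/2}$. Before failure we thus have $\eta yy'\le c^{1/4}$. In particular $d(z',\bar z')=o(1)$, and $\lambda_-$ is bounded when $y$ is bounded below. The same holds for $\lambda_+$ and $y'$.

\begin{lemma}\label{super}
Before failure, for every control and for $W\in\{W_1,W_2,V\}$, we have $\cL W\le-\Lambda W/4$. Moreover $\Lambda W_\theta\ge\eta^{\theta-1}h/3$.
\end{lemma}

\begin{proof}
In (\ref{sde}) the numerators of the forces lie in $[0.96,1.04]$, and $|j_i|\le0.06/h_i^2$. So the coefficient in $\cL W/W$ of each of the four terms of $\Lambda$ is at most
\[
\tfrac32\cdot\tfrac12-\tfrac32\cdot0.96+2\cdot0.06<-\tfrac12 .
\]
The coefficient of $1/(\eta yy')$ is at most $3\cdot1.04-\frac92<0$. The other gaps contribute at most $C(\lambda_-/y+\lambda_+/y')\le\Lambda/8+C'$. Finally $\Lambda\ge2c^{-1/4}$ absorbs $C'$. For the last claim, note that $(yy')^{3/2}/\min(y,y')^2\ge\max(y,y')$.
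\end{proof}

When $y$ and $\eta$ are small, (\ref{sde}) gives for bounded exponents
\begin{equation}\label{symbol}
\cL(\eta^\theta y^p)=\eta^{\theta-1}y^{p-2}\big[p(p-2)+\alpha(6\theta-2p)+O(y+\eta)\big].
\end{equation}
In this regime $\alpha\in[0.9\kappa,1.1\kappa]$ if the emitter is on. Recall that $\kappa<1/200$.

\paragraph{Phase I: producing a particle.}
Put $n=\eta/c$, $\xi=y/y_0$ and $Q=n^{3/4}\xi^{-\kappa}$. We nucleate at a point $(n_*,\xi_*)$ with $Q=1$ and $\xi_*$ very small. The emitter is on if $Q\le2$ and off if $Q>2$. If the chain accumulates, then $\eta\to0$ or $y\to0$, and we nucleate again. The phase ends, at time $\sigma_1$, when $\xi\ge1$ or $n\ge200$. Consider
\[
U=n^{3/4}\xi^2\Big(1-\frac{Q+Q^{-1}}{40}\Big)=n^{3/4}\xi^2-\frac{n^{3/2}\xi^{2-\kappa}+\xi^{2+\kappa}}{40}.
\]
By (\ref{symbol}), $cy_0^2n^{1/4}\cL U$ equals
\[
\frac\alpha2+\frac Q{40}\big[\kappa(2-\kappa)-\alpha(5+2\kappa)\big]+\frac1{40Q}\big[\alpha(4+2\kappa)-\kappa(2+\kappa)\big],
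\]
up to an error $O(y_0+c)(Q+Q^{-1})$. In the on state this is at least $0.27\kappa+0.039\kappa/Q$. In the off state it is at least $\kappa(1.99Q-2.01/Q)/40$. In both cases, for small $y_0$ and $c$,
\[
\cL U\ge\frac{\kappa}{50\,cy_0^2}\,n^{-1/4}(Q+Q^{-1}).
\]
The function $U$ is bounded during this phase. Set $U=0$ on $\Z_k$. Then accumulations do not decrease $U$, and each of the $\nu$ nucleations increases it by $\frac{19}{20}n_*^{3/4}\xi_*^2$. Dynkin's formula yields
\begin{equation}\label{phase1}
\frac1{cy_0^2}\,\E\int_0^{\sigma_1}n^{-1/4}(Q+Q^{-1})\,dt+n_*^{3/4}\xi_*^2\,\E\nu\le C\,\E U(Z_{\sigma_1})\le C .
\end{equation}
In particular $\E\sigma_1\le Ccy_0^2$, and the same bound holds for the remaining duration from any state of the phase. The expected cost is at most $Ccy_0^2n_*^{1/4}$, which tends to zero with $\xi_*$. The integrand in (\ref{phase1}) tends to infinity as $n\to0$ or $\xi\to0$. This gives (c) for this phase.

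\paragraph{Phase II: letting it live.}
From time $\sigma_1$ on, the emitter stays on. The cycle ends when the chain accumulates.

By lemma \ref{super}, $V$ stays bounded almost surely. So at an accumulation $\min(\eta,y,y')\to0$, and the limit belongs to $\Z_k$. The lemma also bounds $\E\int_{\sigma_1}^\sigma\Lambda V\,dt$. Since $\Lambda V\to\infty$ when one of $\eta,y,y'$ or a free neighbouring mass tends to zero, (c) holds here too. In both phases the bound in (c) is converted into a multiple of $\E\sigma$ by (\ref{lower}) below.

At time $\sigma_1$ we have $\eta\le201c$. The lemma, applied to $W_1$ and $W_2$, gives
\begin{equation}\label{upper}
\E\sigma\le Cc,\qquad\E\int_0^\sigma\eta\,dt\le Cc^2,\qquad\Pp(W_2\text{ reaches }c^{1/2})\le Cc^{3/2}.
\end{equation}
Before failure $W_1\le c^{1/4}$. So the expected remaining duration is always at most $Cc^{1/4}$, whence $\E\sigma^2\le Cc^{5/4}$. Failure by time therefore has probability $o(c)$.

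For $\delta>0$, Dynkin's formula gives $\Pp(\sup_t|F(Z_t)-F(z)|\ge\delta)\le Cc/\delta^2$. By the Cauchy--Schwarz inequality,
\[
\E\int_0^\sigma|F(Z_t)-F(z)|^2dt\le C\delta^2c+Cc^{9/8}/\delta .
\]
Together with (\ref{exit}) and (\ref{upper}), this shows
\begin{equation}\label{fail}
\Pp(\text{failure})=o(c).
\end{equation}

\paragraph{Phase II is much longer than phase I.}
For $n\ge4$ in phase I the emitter is off, so mass can only arrive from the right. Hence $\cL(n-4)_+^3\le C/c$, and $n$ reaches $200$ with probability at most $Cy_0^2$. So the event $H$ that phase I ends with $\xi\ge1$ has probability at least $1/2$.

At time $\sigma_1$ we have $U\le4n^{3/4}-1/40$ on $H$, and $U\le0$ if $n\ge200$. Since $\E U(Z_{\sigma_1})\ge0$ by (\ref{phase1}), it follows from (\ref{fail}) that
\begin{equation}\label{mass}
\E[n(\sigma_1);H]\ge1/C .
\end{equation}

Let $p=2-\kappa/2$ and $\Psi=\eta y^p\chi(y)$. Here $\chi$ is a smooth cut-off, equal to $1$ on $[0,y_1]$ and to $0$ beyond $2y_1$. The small numbers $y_1,\eta_1$ are fixed independently of $y_0$ and $c$. There are three regions in phase II.
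\begin{itemize}
\item If $y\le y_1$ and $\eta\le\eta_1$, the bracket in (\ref{symbol}) is at least $-\kappa+1.8\kappa-O(y_1+\eta_1)>0$.
\item If $y\le y_1$ and $\eta>\eta_1$, then $\cL\Psi\ge-C\Lambda\Psi\ge-C'\Lambda W_2$.
\item If $y\ge y_1$, then $\cL\Psi\ge-C$.
\end{itemize}
By lemma \ref{super}, $\cL(\Psi-4C'W_2)\ge-C$ throughout phase II. The function $\Psi$ is bounded and tends to zero at an accumulation. Dynkin's formula, (\ref{fail}) and (\ref{mass}) now give, for small $c$,
\begin{equation}\label{lower}
\E\sigma\ge cy_0^p/C,\qquad\text{and hence}\qquad\E\sigma_1\le Cy_0^{\kappa/2}\,\E\sigma .
\end{equation}
This proves (a). In phase II the emissions into the other gaps change by $O(\rho+\eta)$. So (\ref{need}) follows from (\ref{upper}), (\ref{fail}) and (\ref{lower}), by choosing first $y_0$ and then $c$ small.

\paragraph{The gain.}
Let $\Phi=\chi_1(y/h)W_1$, where $\chi_1$ is a fixed smooth function increasing from $0$ at $1/4$ to $1$ at $1/2$. By lemma \ref{super}, $\cL\Phi\le-h/12$ for $y\ge h/2$. For $y\le h/2$ and small $c$ we have $\cL\Phi\le C_0h$, with an \emph{absolute} constant $C_0$. Indeed, where $\Phi\ne0$ in this range, all terms that involve the motion of the neighbours carry a factor $\eta=o(1)$.

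As $\Phi\ge0$ and $\Phi$ vanishes initially, the expected time with $y\le h/2$ is at least $\E\sigma/(2+12C_0)$. In phase II,
\[
D^*(Z_t,s_t)\le D^*(z,s)-\tfrac12\kappa h^2\,1_{\{y\le h/2\}}+O(\rho+\eta).
\]
With (\ref{upper}) and (\ref{lower}) this proves (b), and completes the proof of proposition \ref{refine}. \qed

\subsection{Tightness}

We now iterate. For each $k$ and each tolerance $2^{-l}$, fix a locally finite cover of the admissible pairs $(z,s)$ by neighbourhoods from proposition \ref{refine}. A step with a prescribed tolerance uses the cover for the next smaller $2^{-l}$. Thus only finitely many constructions are used on any compact set.

Fix $(z,s,\eps)$ and $n\ge1$. The step of generation $0$ is a cycle from $(z,s)$. The steps in a cycle of generation $j$ have generation $j+1$. They are again cycles if $j+1<n$, and plain steps if $j+1=n$. We take $\vartheta\le n^{-2}$ in every cycle. The result is an approximate $\eps$-step $(\mu^n,\sigma^n)$ of expected total cost at most $1/n$.

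Let $(Z^j_t,s^j_t)$ be the starting data of the generation $j$ step in progress at time $t$. We shrink the tolerance at generation $j\ge1$, independently of $n$, so that it is at most $2^{-j}$ and the following hold for a step from $(z',s')$:
\begin{itemize}
\item every $\mu$ within the tolerance of $z'$ satisfies $G(\mu)\le G(z')+2^{-j}$;
\item $D(\cdot,s')$ varies by at most $2^{-j}$ on the corresponding coordinate ball;
\item the expected increment of $\la f_*,\cdot\ra$ differs from $\cL\la f_*,\cdot\ra(z')\,\E\sigma$ by at most $2^{-j}\E\sigma$.
\end{itemize}
The first condition can be met because $G$ is upper semicontinuous on $\mathcal P$ and continuous on each stratum.

Put $d_j=\E\int_0^{\sigma^n}D^*(Z^j_t,s^j_t)\,dt/\E\sigma^n\in[0,2\beta]$. By (b) and Jensen's inequality, $d_{j+1}\le d_j-\gamma d_j^3+2^{-j}$. Hence
\begin{equation}\label{defect}
\sup_{n\ge j}d_j\longrightarrow0\qquad(j\to\infty).
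\end{equation}
By (c) and induction on $j$, for all $j$ and $\delta>0$ there is a compact $K\subset\Z_{k+j}$ with
\begin{equation}\label{compact}
\sup_{n\ge j}\E\int_0^{\sigma^n}1_{\{Z^j_t\notin K\}}\,dt\le\delta .
\end{equation}

For smooth Neumann $f$, the stopped processes $\la f,\mu^n\ra$ have bounded drift, bounded quadratic variation rate, and jumps whose total size tends to zero in $L^1$. The space $\mathcal P$ is compact. So the stopped processes $\mu^n$ are tight, with continuous limits. Pass to a subsequence along which $\mu^n$, $\sigma^n$ and the failure indicator converge jointly. By Skorokhod's theorem we may assume almost sure convergence, uniformly in time.

The limit $(\mu,\sigma)$ satisfies (S1) and (S2), and $\E\sigma\ge\tau_0$. It satisfies (S3) because $N$ is lower semicontinuous.

\subsection{Identification of the Limit}

The gap term is discontinuous. We must show that no particles that matter for it are lost in the limit.

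\begin{lemma}\label{nodust}
$\displaystyle\E\int_0^\sigma G(\mu_t)\,dt\le\liminf_n\E\int_0^{\sigma^n}G(\mu^n_t)\,dt$.
\end{lemma}

\begin{proof}
Fix $j$. Compute the expected increments of $\la f_*,\mu^n\ra$ over the steps of generation $j$ in two ways: from the drift of $\mu^n$, and from the third condition on the tolerance. Sum over these steps and use (\ref{quartic}) and $d(\mu^n_t,Z^j_t)\le2^{-j}$. This gives
\begin{equation}\label{compare}
\Big|\E\int_0^{\sigma^n}\big(G(Z^j_t)-G(\mu^n_t)\big)dt\Big|\le C\big(2^{-j}+d_j+d_n+n^{-1}\big).
\end{equation}

Take $K$ from (\ref{compact}) with $\delta=2^{-j}$, and continuous functions $G_l\downarrow G$ on $\mathcal P$. The pairs $(\mu',z')$ with $z'\in K$ and $\mu'$ within the generation $j$ tolerance of $z'$ lie in a compact set on which $G(\mu')\le G(z')+2^{-j}$. By Dini's argument, $G_l(\mu')\le G(z')+2^{1-j}$ on this set for some $l$. Therefore
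\[
\E\int_0^\sigma G(\mu_t)\,dt\le\lim_n\E\int_0^{\sigma^n}G_l(\mu^n_t)\,dt\le\liminf_n\E\int_0^{\sigma^n}G(Z^j_t)\,dt+C2^{-j}.
\]
Now use (\ref{compare}) and (\ref{defect}), and let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of proposition \ref{exact}]
By upper semicontinuity, $\limsup_n\psi_{\mu^n_t}\le\psi_{\mu_t}$ pointwise. Lemma \ref{nodust} gives the reverse inequality for the integrals. As these functions are bounded,
\[
\E\int_0^\sigma\|\psi_{\mu^n_t}-\psi_{\mu_t}\|_{L^1}\,dt\longrightarrow0 .
\]
So $\int_0^{t\wedge\sigma^n}Bf(\mu^n_r)\,dr$ converges in $L^1$ to $\int_0^{t\wedge\sigma}Bf(\mu_r)\,dr$ for smooth Neumann $f$. The error term in (\ref{drift}) vanishes in the limit by (\ref{defect}), and so do the jumps.

The martingale parts are bounded in every $L^q$. Hence the martingale property passes to the limit for them and for their compensated squares. It holds in the filtration that also reveals $\sigma$, and failure at time $\sigma$. This is (MP) up to $\sigma$ for smooth $f$. It extends to $C^3$ because $|Bf|\le C\|f\|_{C^3}$.
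\end{proof}

\subsection{Continuation and Conclusion}

The conditions defining an exact step are Borel conditions on its starting data and its law. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke}, exact steps can be chosen universally measurably in these data. They can therefore be concatenated. The same applies to the solutions built from them below.

\begin{lemma}\label{global}
From every finitely supported $z\in O_\beta$ there is a solution of {\rm(MP)} up to the exit time from $O_\beta$.
\end{lemma}

\begin{proof}
Fix $T$. We define stopping times $\sigma_\iota\le T+1$ by transfinite induction. At a successor ordinal we append an exact step, provided that $\sigma_\iota<T$ and $\mu_{\sigma_\iota}\in O_\beta$. At a countable limit ordinal we take the limit in time. It exists because the characteristics in (MP) are bounded.

By (S3), lower semicontinuity and Fatou's lemma, $\E N(\mu_{\sigma_\iota})\le N(z)+\E\sigma_\iota$ for every $\iota$. So the state is always finitely supported and the induction can proceed, also after a failure. As long as steps are appended with positive probability, $\E\sigma_\iota$ increases strictly. The induction thus terminates at a countable ordinal. Repeat this for $T=1,2,\dots$
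\end{proof}

\begin{proof}[Proof of theorem \ref{local}]
Let $z\in\Z_k$, and let $K$ be a compact neighbourhood of $z$ in $\Z_k$. Chain exact $\eps$-steps, with any fixed control, until time $1$, failure, or exit from $K$. Then continue by lemma \ref{global}. By (S3), failure has probability at most $2\eps$.

Hence there is $r>0$, independent of $\eps$, with the following property. With probability at least $1-2\eps$, the solution stays within distance $\eps$ of $K$ until time $1$ or until $d(\mu_t,z)\ge r$. If only finitely many laws arose as $\eps\to0$, one of them would stay in $K$ for a positive time almost surely. Lemma \ref{nostratum} excludes this.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Now $O_\beta=\mathcal P$, so (i) is lemma \ref{global}.

For (ii), lemma \ref{hit} gives $\E\zeta<\infty$. The stratum $\Z_0=\{m\delta_0+(1-m)\delta_1\}$ is compact, and on it (\ref{sde}) is the ordinary differential equation $\dot m=-6\beta(2m-1)$. From time $\zeta$ on, chain exact $\eps'$-steps for a time $T$, and continue by lemma \ref{global} afterwards or upon failure. Failure has probability at most $\eps'(T+1)$.

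Since $A=0$ on $\Z_0$, (S1) and (S2) show that the chain satisfies
\[
m(Z_t)=m(Z_0)-6\beta\int_0^t(2m(Z_r)-1)\,dr
\]
up to a drift of expected total variation $O(\eps')$, a martingale of variance $O(\eps')$, and an error $O(\eps')$ from the step in progress. Doob's inequality, Gronwall's lemma and (S1) give (ii) for small $\eps'$.

For (iii), let $\eps\to0$ in (ii) with $T=1$. If only finitely many laws arose, one of them would stay in $\Z_0$ during $[\zeta,\zeta+1]$. This contradicts lemma \ref{nostratum}.
\end{proof}

\section{Appendix: Two Properties of Arbitrary Solutions}

\begin{lemma}\label{hit}
If $\beta<1/2$, every solution of {\rm(MP)} reaches a measure supported in $\{0,1\}$ in finite mean time.
\end{lemma}

\begin{proof}
Let $Y=\la f_*,\mu\ra\le1/16$, and let $v$ be the maximum of $x(1-x)$ on ${\rm spt}\,\mu$. Then $G(\mu)\le1-2v$ and $f_*''\le2$. So (\ref{quartic}) gives $Bf_*\le2\beta-4v$. Since $f_*'^2=4f_*\,(1-4x(1-x))$, we also have $\la f_*'^2,\mu\ra\ge4(1-4v)Y$. While $Y>0$, the drift of $Y^{3/4}$ is therefore
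\[
\tfrac34Y^{-1/4}\Big[Bf_*-\frac{\la f_*'^2,\mu\ra}{4Y}\Big]\le\tfrac34Y^{-1/4}(2\beta-1)\le-\tfrac32(1-2\beta).
\]
Optional stopping shows that $Y$ reaches zero in finite mean time.
\end{proof}

\begin{lemma}\label{nostratum}
A solution of {\rm(MP)} started from $z\in\Z_k$ cannot stay in a compact subset of $\Z_k$ for a positive time.
\end{lemma}

\begin{proof}
If $k=0$, then $\la f_*,\mu_t\ra$ would vanish identically while its drift is $2\beta$.

If $k\ge1$, take smooth $f_0,f_1,f_2$ that equal $1,x,x^2$ near one free atom of $z$ and vanish near the other atoms and the walls. The process $\la f_0,\mu_t\ra\la f_2,\mu_t\ra-\la f_1,\mu_t\ra^2$ would vanish for small $t$. Let $m>0$ be the current mass of that atom. By (\ref{B}) and It\^o's formula, the drift of this process is $2\beta m^2+2m-2m>0$, a contradiction.
\end{proof}

\end{document}
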